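\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\GG{\mathcal G}
\def\KK{\mathcal K}
\def\fa{\mathfrak a}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\tr{\mathrm{tr}}

\begin{document}

\title{Irreducible factors of Greene's linear extension sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{poset, rational function identities, toric ideal, multidegree,
complete intersection, cycle space}

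\begin{abstract}
The numerator of Greene's rational function is factored into irreducibles for
every connected poset, and the factorization is lifted to a splitting of the
toric ideal of the root cone. In particular, the function is a product of powers
of linear forms if and only if the semigroup ring is a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how Greene's sum
$$
\Psi_P(\xx):=\sum_{w}\frac{1}{(x_{w(1)}-x_{w(2)})\cdots(x_{w(n-1)}-x_{w(n)})},
$$
taken over the linear extensions $w$ of a poset $P$ on $\{1,\ldots,n\}$, factors.
The sum is zero when $P$ is disconnected, so we take $P$ connected. Let $E$ be the
set of edges $e=(a,b)$, $a\lessdot b$, of the Hasse diagram, and put
$\alpha_e:=x_a-x_b$. In lowest terms \cite[Corollary 5.2]{BFLR},
$$
\Psi_P=\frac{N_P}{\prod_{e\in E}\alpha_e},
$$
where the {\it numerator} $N_P$ is homogeneous of degree $|E|-n+1$.

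\subsection{Planar posets, chains and complete intersections}

Greene \cite{Greene} showed that $N_P$ is a product of linear forms when $P$ is
strongly planar. Boussicault and F\'eray \cite[Theorem 7.1]{BF} showed that if
removing a saturated chain disconnects $P$, then $N_P$ is the product of the
numerators of the subposets formed by the chain and one component. They observed
that other factorizations occur. They asked for a necessary and sufficient
condition for $N_P$ to be a product of numerators of subposets, and whether every
factorization has that form.

Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR} recognized $\Psi_P$ as the
leading term of the Hilbert series of the semigroup ring $R_P$ of the root cone.
Hence $N_P$ is a product of linear forms whenever $R_P$ is a complete
intersection. They proved that closing a notch preserves this property, and
deduced it for strongly planar posets. M\'esz\'aros \cite{Meszaros} reproved the
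resulting formulas by triangulating root polytopes. Morris \cite{Morris} proved
that the complete intersections are all obtained by gluing cycles along chains.

These results pass from the structure of $P$ or $R_P$ to a factorization of
$N_P$. We go in the opposite direction, with no hypothesis on $P$ or on the
degrees of the factors.

\subsection{The complete factorization}

Let $L\subset\RR^E$ be the cycle space of the Hasse diagram. For a convex subset
$S\subset P$, let $L_S$ consist of the cycles supported on $S$. A decomposition
$L=\bigoplus_i M_i$ is {\it compatible} if $L_S=\bigoplus_i(M_i\cap L_S)$ for
every convex $S$.

A rational subspace $M\subset L$ has a toric ideal $\fa_M$ in
$\CC[U_e]_{e\in E}$, graded by $\deg U_{(a,b)}=e_a-e_b$. Write the Hilbert series
of the quotient as
$$
\frac{\KK_M(X_1,\ldots,X_n)}{\prod_{(a,b)\in E}(1-X_aX_b^{-1})}.
$$
The {\it multidegree} $N_M(\xx)$ is the lowest homogeneous term of
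$\KK_M(e^{-x_1},\ldots,e^{-x_n})$. By
\cite[Propositions 2.3, 3.1, 7.1]{BFLR}, one has $R_P=\CC[U_e]/\fa_L$ and
$N_P=N_L$.

In Section~\ref{bridge-section} we construct an explicit set $\GG$ of circuits
that spans $L$. A {\it class} is a connected component of the matroid of $\GG$,
so two circuits are in the same class when some minimal linear dependence in
$\GG$ involves both. We identify a class with its span.

\begin{theoremA}
Let $P$ be any connected poset, with classes $M_1,\ldots,M_m$.
\begin{enumerate}
\item[(i)] One has $\fa_L=\fa_{M_1}+\cdots+\fa_{M_m}$ and
$\KK_L=\KK_{M_1}\cdots\KK_{M_m}$.
\item[(ii)] One has $N_P=N_{M_1}\cdots N_{M_m}$, and each $N_{M_i}$ is
irreducible over $\CC$, of degree $\dim M_i$.
\item[(iii)] The decomposition $L=M_1\oplus\cdots\oplus M_m$ is compatible and has
no proper compatible refinement.
\end{enumerate}
In particular, $N_P$ is reducible if and only if $L$ has a nontrivial compatible
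decomposition.
\end{theoremA}

Thus every factorization of $N_P$ lifts to the toric ideal and to the Hilbert
series. Writing a toric ideal as a sum of smaller ones is the subject of
\cite{FHKV,KT}. The point here is that the polynomial $N_P$ alone forces such a
splitting.

\subsection{Linear factors}

For $s<t$, let $k(s,t)$ be the number of components of
$P\setminus(P_{\le s}\cup P_{\ge t})$ that meet the open interval $(s,t)$.

\begin{theoremB}
The numerator $N_P$ is a product of linear forms if and only if $R_P$ is a
complete intersection. For any connected $P$ and any $s<t$ that is not a cover
relation, $x_s-x_t$ divides $N_P$ with multiplicity exactly $k(s,t)-1$.
\end{theoremB}

Together with the theorem of Morris, this says that gluing along chains accounts
for all product formulas of Greene's type.

\subsection{Numerators of subposets}

Whether all factors are numerators of subposets depends on the height.

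\begin{theoremC}
If $P$ has no chain of three elements, then cutting repeatedly along
disconnecting chains gives the factorization of $N_P$ into irreducibles. On the
other hand, there is a poset with ten elements whose numerator has an irreducible
factor that is not the numerator of any subposet.
\end{theoremC}

\subsection{The perspective of traces}

A factor of $N_P$ has an order of vanishing attached to each convex set $S$
(Section~\ref{degree-section}). We prove in Section~\ref{trace-section} that
these orders are the traces on the spaces $L_S$ of a single linear map. The set
$\GG$ is chosen so that any such map can be made diagonal on $\GG$ without
changing its traces. Its eigenvalues are then constant on each class, which leads
to irreducibility in Section~\ref{irreducible-section}. We do not treat the
companion sum $\Phi_P$ of \cite{BFLR}; for its product formulas see \cite{FR}.

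\section{Multidegrees and their factors}
\label{degree-section}

\subsection{Conventions}

Edges are directed upward, and a cycle $\omega\in L$ is viewed as a flow with
zero net outflow at each vertex. A {\it circuit} is the $\{0,\pm1\}$-vector of a
simple closed path. Connectedness of a subset of $P$ refers to the induced
subgraph of the Hasse diagram, so comparable elements of a convex set lie in the
same component. Put $g(S):=\dim L_S$.

A {\it lower} ({\it upper}) {\it neighbor} of a set $B$ is an element outside $B$
that is covered by (covers) an element of $B$. An edge {\it touches} a set if it
has an endpoint there. An element is {\it extremal} if it is minimal or maximal.

\subsection{Splitting the toric ideal}

The ideal $\fa_M$ is generated by the binomials $U^{\omega^+}-U^{\omega^-}$ with
$\omega\in M\cap\ZZ^E$, and is prime of height $\dim M$. Multidegrees are
unchanged on passing to an initial ideal and are additive over components of top
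dimension \cite[Chapter 8]{MS}. So $N_M$ is a nonempty positive combination of
products $\prod_{e\in\sigma}\alpha_e$, where $|\sigma|=\dim M$ and the ideal
$(U_e:e\in\sigma)$ contains an initial ideal of $\fa_M$. No nonzero cycle of $M$
vanishes on such a $\sigma$. Consequently
\begin{equation}
\label{sigma-bound}
\sigma\text{ contains at least }\dim(M\cap L_S)\text{ edges of }S.
\end{equation}

\begin{lemma}
\label{splitting-lemma}
If $L=\bigoplus_{i=1}^m M_i$ and $\fa_L=\sum_i\fa_{M_i}$, then
$\KK_L=\prod_i\KK_{M_i}$ and $N_P=\prod_iN_{M_i}$.
\end{lemma}

\begin{proof}
The ring $R_P$ is the quotient of $\bigotimes_i\CC[U_e]/\fa_{M_i}$ by $(m-1)|E|$
homogeneous elements, which identify the $m$ copies of each variable. The
dimensions of the two rings also differ by $(m-1)|E|$, so each element lowers the
dimension by one. It suffices to see that these elements form a regular sequence.

This follows, working backward from the domain $R_P$, from a standard fact: if
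$A$ is a positively graded affine algebra, $\ell$ is homogeneous of positive
degree, and $A/\ell$ is a domain of dimension $\dim A-1$, then $A$ is a domain.
Indeed, take a minimal prime $\mathfrak q$ with $\dim A/\mathfrak q=\dim A$. Then
$\ell\notin\mathfrak q$, and $A/(\mathfrak q,\ell)$ has the same dimension as the
domain $A/\ell$. Hence $\mathfrak q\subset(\ell)$, so
$\mathfrak q=\ell\mathfrak q$, and $\mathfrak q=0$.
\end{proof}

\subsection{Orders of vanishing}

\begin{definition}
A real function $\nu$ on convex subsets is {\it supermodular} if $\nu(S)=0$
whenever $g(S)=0$, and
$$
\nu(S)+\nu(S_1\cap S_2)\ge\nu(S_1)+\nu(S_2)\quad\text{for convex }S_1,S_2\subset S.
$$
It is a {\it summand} if both $\nu$ and $g-\nu$ are supermodular.
\end{definition}

For any subspace $M\subset L$, the function $\nu_M(S):=\dim(M\cap L_S)$ is
supermodular. A summand satisfies the inequality with equality whenever $g$ does.
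Counting vertices, edges and components gives the following {\it modular law} for
a summand $\nu$:
\begin{equation}
\label{modular-law}
\nu(S_1\cup S_2)+\nu(S_1\cap S_2)=\nu(S_1)+\nu(S_2).
\end{equation}
It holds if $S_1,S_2,S_1\cup S_2$ are convex, every edge of the union lies in
$S_1$ or in $S_2$, and either $S_1\cap S_2=\varnothing$ or all of
$S_1,S_2,S_1\cap S_2$ are connected.

For convex $S$, let $C_S$ be the set of $\yy\in\RR^n$ such that $\alpha_e(\yy)$
is zero on the edges of $S$ and positive on all other edges. It is nonempty,
since collapsing $S$ to a point creates no directed cycle. For a factor
$f\in\CC[\xx]$ of $N_P$ set
$$
\nu_f(S):=\deg f-\deg_\tau f(\xx+\tau\yy),\qquad \xx\in C_\varnothing,\ \yy\in C_S.
$$

\begin{proposition}
\label{order-proposition}
The number $\nu_f(S)$ does not depend on $\xx,\yy$. One has $\nu_{N_P}=g$,
$\nu_{ff'}=\nu_f+\nu_{f'}$ and $\nu_f(P)=\deg f$, and $\nu_f$ is supermodular.
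\end{proposition}

\begin{proof}
On $C_\varnothing$, the function $\Psi_P$ is the integral of
$e^{-\langle\xx,v\rangle}$ over the root cone \cite[Proposition 3.1]{BFLR}. Every
spanning tree $T$ spans a unimodular subcone, and some of these subcones form a
triangulation. So $N_P$ is a sum of products $\prod_{e\notin T}\alpha_e$, and on
$C_\varnothing$ it is at least as large as this product for {\it every} spanning
tree $T$.

Let $S'\subset S$ be convex, and let $\yy'\in C_{S'}$. A spanning tree omits at
least $g(S)$ edges of $S$, and some tree attains this bound for $S$ and $S'$ at
once. Therefore
\begin{equation}
\label{degree-formulas}
\begin{aligned}
\deg_\tau N_P(\xx+\tau\yy)&=g(P)-g(S),\\
\deg_\tau N_P(\xx+\tau\yy'+\tau^2\yy)&=2g(P)-g(S')-g(S).
\end{aligned}
\end{equation}
The degree $\rho(S):=\deg_\tau f(\xx+\tau\yy)$ can only fall below its generic
value at special $\xx,\yy$. It cannot fall, since the degree for $N_P$ is
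constant. This gives all the assertions except the supermodular inequality.

Now take $S_1,S_2\subset S$ and $\yy_i\in C_{S_i}$. For a weight vector $w$, let
$\delta(w)$ be the $w$-degree of $f(\xx+\tau_1\yy_1+\tau_2\yy_2+\tau_3\yy)$ as a
polynomial in $\tau_1,\tau_2,\tau_3$. Then
$$
\delta(1,0,1)=\rho(S_1),\ \ \delta(0,1,1)=\rho(S_2),\ \
\delta(1,1,1)=\rho(S_1\cap S_2),\ \ \delta(0,0,1)=\rho(S).
$$
The function $\delta$ is subadditive in $w$ and additive over products of
polynomials. By \eqref{degree-formulas}, the inequality
$\delta(1,1,2)\le\delta(1,1,1)+\delta(0,0,1)$ is an equality for $N_P$, and hence
for $f$. Thus $\rho(S_1\cap S_2)+\rho(S)=\delta(1,1,2)\le\rho(S_1)+\rho(S_2)$.
\end{proof}

\section{Generators for the toric ideal}
\label{generator-section}

A {\it diamond} at $(s,t)$ is a circuit formed by two saturated chains from $s$
to $t$ through different components of the open interval $(s,t)$.

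A {\it crown} consists of distinct elements $s_1,t_1,\ldots,s_k,t_k$, with
$k\ge2$ and indices modulo $k$, subject to two conditions. First, $s_i\le t_j$ if
and only if $j\in\{i,i-1\}$. Second, two of these $2k$ intervals $[s_i,t_j]$,
called the {\it sides}, meet at most in a common endpoint. Choosing a saturated
chain in each side gives a {\it crown circuit}.

Let $F$ be the union of the sides. Any two comparable elements of $F$ lie in a
common side. Hence $F$ is convex, the $s_i$ are minimal in it and the $t_j$ are
maximal. For a side $[s,t]$, the set $F\setminus[s,t]$ is connected, and none of
its elements is comparable to an element of $(s,t)$.

The next lemma refines \cite[Proposition 8.1]{BFLR}, which says that the
binomials of all circuits generate $\fa_L$; compare the generation by chordless
cycles in \cite{GRV}.

\begin{lemma}
\label{generator-lemma}
Let $\GG$ consist of one circuit for each crown and, for each $s<t$, of diamonds
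forming a spanning tree on the set of components of $(s,t)$. Then the binomials
of $\GG$ generate $\fa_L$. For convex $S$, the members of $\GG$ lying in $S$ span
$L_S$.
\end{lemma}

\begin{proof}
Work modulo these binomials. All saturated chains from $s$ to $t$ have the same
monomial $U_{st}$, by induction on the size of $[s,t]$. Indeed, two chains with a
common interior element are congruent by induction. Hence so are two chains
through the same component of $(s,t)$, and the spanning tree relates the
components.

It remains to show $\prod U_{s_it_i}\equiv\prod U_{s_{i+1}t_i}$ for every cyclic
sequence $s_1\le t_1\ge s_2\le\cdots\le t_k\ge s_1$. Induct on $k$, and then on
the total size of the intervals; the case $k=1$ is trivial. A relation
$s_i\le t_j$ with $j\notin\{i,i-1\}$ cuts the sequence into two shorter ones,
whose congruences imply the required one. If two consecutive intervals share an
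element other than their common endpoint, replace that endpoint by this element.

Suppose neither reduction applies. If two nonconsecutive intervals meet, then
$k=2$ and all four endpoints coincide, so there is nothing to prove. Otherwise
the sequence is a crown. For the last assertion, apply the first to the
components of $S$.
\end{proof}

\section{Bridges and endomorphisms}
\label{bridge-section}

Lemma~\ref{generator-lemma} leaves the chains and the spanning trees free. Our
task here is to choose them well.

\subsection{Bridges}

For an edge $e=(a,b)$ put $P^e:=P\setminus(P_{\le a}\cup P_{\ge b})$. A
{\it bridge} at $e$ is a component of $P^e$ having both lower and upper
neighbors. (Components of this kind go back to Gallai's work on comparability
graphs \cite{Gallai}.) Two distinct edges are {\it incomparable} if no chain
contains both. This happens if and only if $e'$ touches $P^e$, and so also if and
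only if $e$ touches $P^{e'}$.

For a set $B$ and a cycle $\omega$, let $\xi_B(\omega)$ be the total flow from
the lower neighbors of $B$ into $B$. It equals the total flow from $B$ to its
upper neighbors. Summing over the bridges $B$ at $e$, one has
\begin{equation}
\label{bridge-sum}
\omega_e+\sum_B\xi_B(\omega)=0.
\end{equation}

Let $B$ be connected and convex, with both lower and upper neighbors. Let $K(B)$
be the convex set of elements weakly above all its lower neighbors and weakly
below all its upper neighbors. We use four facts.
\begin{enumerate}
\item[(K1)] An element of $K(B)\setminus B$ that is comparable to an element of
$B$ is a neighbor of $B$, and hence is least or greatest in $K(B)$.
\item[(K2)] $B$ is a bridge at $e$ if and only if both ends of $e$ lie in
$K(B)\setminus B$.
\item[(K3)] If $S$ is convex and $\xi_B$ is nonzero on $L_S$, then $K(B)\subset S$.
\item[(K4)] If a connected convex set $B'$ meets $K(B)$ and contains no neighbor
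of $B$, then $B'$ has lower and upper neighbors, and $K(B')\subset K(B)$.
\end{enumerate}
For (K1) and (K4), follow a saturated chain to the point where it enters $B$ or
$B'$. Fact (K2) follows from (K1). In (K3), the set $S$ must contain a lower and
an upper neighbor of $B$.

\begin{definition}
An {\it endomorphism} is a linear map $\phi:L\to L$ preserving $L_S$ for every
convex $S$. Its {\it trace function} is $\tr_\phi(S):=\tr(\phi|L_S)$.
\end{definition}

\begin{lemma}
\label{coordinate-lemma}
A linear map $\phi:L\to L$ is an endomorphism if and only if there are numbers
$\phi_e(B)$, one for each edge $e$ and bridge $B$ at $e$, with
\begin{equation}
\label{coordinate-formula}
\phi(\omega)_e=-\sum_B\phi_e(B)\,\xi_B(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows from (K2) and (K3). Conversely, $\omega\mapsto\phi(\omega)_e$
vanishes on $L_{P\setminus P_{\le a}}+L_{P\setminus P_{\ge b}}$. This sum contains
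the common kernel of the $\xi_B$. For if all $\xi_B(\omega)=0$, then the part of
$\omega$ touching $P_{\le a}$ can be completed to a cycle inside the components
of $P^e$.
\end{proof}

\subsection{Guides and clusters}

Let $K=K(B)$ for some bridge $B$, and let $K^-$ and $K^+$ be the sets of lower
and upper bounds of $K$. By (K2), every bridge with this $K$ is a component of
$P\setminus(K^-\cup K^+)$. Let $Y_1,\ldots,Y_k$ be the components of that set
which meet $K$, in a fixed order, and choose maximal chains $\gamma_i$ of $K$
meeting $Y_i$. If $k=0$, then $K$ is a single edge and we put $\gamma_1=K$. If
$k\ge1$, then every edge and every maximal chain of $K$ meets exactly one $Y_i$.
By (K4) one has $K(Y_i)=K$, so $Y_i$ is a bridge at each edge of $K$ not
touching it.

\begin{definition}
Let $B$ be a bridge at $e$, with $K(B)=K$. Its {\it guide} at $e$ is $\gamma_1$ if
$B\ne Y_1$. If $B=Y_1$, its guide is the chain $\gamma_i$ such that $e$ touches
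$Y_i$.

If $e$ is not on the guide $\gamma$, then $\gamma\cap P^e$ is nonempty by
maximality, and lies in one bridge $B'$ at $e$. In that case draw an arrow
$B\to B'$. A {\it cluster} at $e$ is a maximal union of components of $P^e$
joined by such arrows.
\end{definition}

Guides of $B$ are disjoint from $B$. If $B\to B'$, then $K(B')\subset K(B)$ by
(K4), and equality forces $B'=Y_1\ne B$. Order the bridges by increasing
$|K(B)|$, putting $Y_1$ first among those with the same $K$. Then all arrows
point to earlier bridges. A bridge has at most one outgoing arrow at $e$, so a
cluster of bridges contains exactly one bridge with none. The edge $e$ lies on
the guide of this bridge.

\begin{lemma}
\label{nesting-lemma}
Let $Z$ be a cluster of bridges at $e$, and let the edge $e'$ touch
$P^e\setminus Z$. Then $Z$ is properly contained in a cluster at $e'$.
\end{lemma}

\begin{proof}
We first make a general observation.

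\begin{quote}
{\bf Claim.} If $\gamma$ is any guide of a bridge $B\subset P^{e'}$, and
$u\in\gamma\cap P^{e'}$, then $B$ and $u$ lie in the same cluster at $e'$.
\end{quote}

If a neighbor of $B$ lies in $P^{e'}$, it is comparable to $u$, so $B$ and $u$
lie in one component. Otherwise $B$ is a bridge at $e'$. If $\gamma$ is its guide
at $e'$, an arrow joins it to the bridge containing $u$. If not, then $B=Y_1$ and
$u\in Y_i$, where $e'$ touches neither of these sets. Then $Y_i\to Y_1$ at $e'$.
This proves the claim.

Write $e'=(a',b')$. If an element of $Z$ were weakly below $a'$, then $a'$ would
lie in $P^e$, and hence in $Z$. So would the endpoint of $e'$ assumed to be in
$P^e\setminus Z$, which is absurd. The same holds for elements weakly above $b'$.
Thus $Z\subset P^{e'}$, and the claim, applied to the arrows within $Z$, shows
that $Z$ lies in one cluster at $e'$.

Finally, $e$ lies on a guide of some bridge in $Z$, and has an endpoint $u$ in
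$P^{e'}$. By the claim $u$ is in that cluster at $e'$, but $u\notin Z$.
\end{proof}

\subsection{Tight circuits}

Call a circuit $r$ {\it tight} if, for each edge $e$ that lies in the convex hull
of $r$ but not on $r$, the vertices of $r$ in $P^e$ lie in a single cluster.

\begin{proposition}
\label{tight-proposition}
The set $\GG$ of Lemma~\ref{generator-lemma} can be chosen to consist of tight
circuits.
\end{proposition}

\begin{proof}
We choose each chain greedily. For a side $[s,t]$ of a crown, let $C=(s,t)$ and
$H=F\setminus[s,t]$. For a diamond, let $C$ and $H$ be its two components of
$(s,t)$, in either order. For each edge $e$ of $C\cup\{s,t\}$, the connected set
$H$ lies in a cluster of bridges $Z_e$ at $e$. List these edges by weakly
increasing $|Z_e|$, and keep an edge when it is comparable to all edges kept so
far. The result is a saturated chain $\pi$ from $s$ to $t$.

If $e$ is rejected, then some $e'$ on $\pi$ is incomparable to $e$ and has
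$|Z_{e'}|\le|Z_e|$. By Lemma~\ref{nesting-lemma}, the edge $e'$ touches $Z_e$.
Hence $\pi\cap P^e\subset Z_e$. This makes all crown circuits tight.

For diamonds we must also consider the other components of $(s,t)$. Say that a
third component $C''$ {\it separates} $C$ from $C'$ if these lie in different
clusters at some edge $e$ of $C''\cup\{s,t\}$. An unseparated pair gives a tight
diamond, so it suffices to show that the unseparated pairs form a connected
graph.

Let $C''$ separate $C$ from $C'$ at $e$, and let $D$ separate $C$ from $C''$ at
$e^*$. Let $Z,Z^*$ be the clusters containing $C$ at $e,e^*$.
Lemma~\ref{nesting-lemma} gives $Z^*\subsetneq Z$. If $D=C'$, it would also give
$Z\subsetneq Z^*$. So $D\ne C'$, and $D$ separates $C$ from $C'$. Thus $(C,C'')$
has fewer separating components than $(C,C')$. By symmetry so does $(C'',C')$,
and connectedness follows by induction.
\end{proof}

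Fix such a set $\GG$; it is the one in Theorem~A. The space $L$ is the direct sum
of the classes. By Lemma~\ref{generator-lemma} this decomposition is compatible,
and $\fa_L=\sum_i\fa_{M_i}$.

\subsection{Diagonalizing an endomorphism}

\begin{proposition}
\label{diagonal-proposition}
For each endomorphism $\phi$ there is an endomorphism $\phi'$, with the same
trace function, that acts by a scalar $\lambda_M$ on each class $M$. In
particular $\tr_\phi=\sum_M\lambda_M\nu_M$.

The difference $\phi'-\phi$ is a sum of maps $\omega\mapsto\xi_B(\omega)\theta$.
In each of them, $\theta$ is a cycle supported on edges at which $B$ is a bridge
with one fixed guide.
\end{proposition}

\begin{proof}
We arrange that $\phi_e$ is constant on each cluster, treating the bridges in the
order fixed above. Let $\gamma$ be a guide of $B$, and let $E_0$ be the set of
edges at which $B$ is a bridge with guide $\gamma$. Extend $\gamma$ to a
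saturated chain from a lower neighbor of $B$ to an upper neighbor; by (K1) it
avoids $B$. Return through $B$ to obtain a circuit $r$. If $e\in E_0$ is off
$\gamma$, with arrow $B\to B'$, then
$$
\phi(r)_e=\phi_e(B)-\phi_e(B').
$$

Let $v\notin\gamma$ be an endpoint of an edge of $E_0$. It is incomparable to some
$u\in\gamma$, and by (K1) to every element of $B$. So $B\cup\{u\}\subset P^{e'}$
for each edge $e'$ at $v$. If $B$ is a bridge at $e'$, then $e'\in E_0$.
Otherwise $P^{e'}$ contains a neighbor of $B$, which joins $B$ to $u$. Then the
vertices of $r$ in $P^{e'}$ lie in one component, and $e'$ is not on $r$. So
$\phi(r)_{e'}=0$ by \eqref{bridge-sum} and \eqref{coordinate-formula}.

Since $\phi(r)$ is a cycle, its restriction to the edges of $E_0$ off $\gamma$
therefore has zero net outflow at every vertex outside $\gamma$. Add flow along
$\gamma$ to complete it to a cycle $\theta$, supported on $E_0$. Replace
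$\phi_e(B)$ by $\phi_e(B)-\theta_e$ for $e\in E_0$. This adds
$\omega\mapsto\xi_B(\omega)\theta$ to $\phi$. The added map is an endomorphism
and is nilpotent, since $\xi_B(\theta)=0$, so traces are unchanged. Now
$\phi_e(B)=\phi_e(B')$ for the arrows just considered, and later steps alter
neither number.

Let $\phi'$ be the final result, and let $r\in\GG$. The cycle $\phi'(r)$ lies in
the convex hull of $r$. By tightness, \eqref{bridge-sum} and
\eqref{coordinate-formula}, it vanishes off $r$, so it is a multiple of $r$.
Finally, eigenvectors in a minimal linear dependence have the same eigenvalue.
\end{proof}

\section{Summands are traces}
\label{trace-section}

\begin{theorem}
\label{trace-theorem}
Every summand $\nu$ is the trace function of an endomorphism.
\end{theorem}

Inserting a {\it midpoint} into every edge changes neither $L$ nor the family of
subspaces $L_S$, and $\nu$ extends by $\nu(S):=\nu(S\cap P)$. So in this section
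we assume that every edge has an endpoint that is a midpoint, that is, has
exactly one lower cover and one upper cover. We write unions by juxtaposition.

\subsection{A system of linear equations}

We seek the numbers $\phi_e(B)$ of Lemma~\ref{coordinate-lemma}. For any
connected set $B\subset P^e$, write $\phi_e(B)$ for the number attached to the
component containing $B$, taken to be $0$ if that component is not a bridge.

Let $B$ be nonempty, connected and convex. A {\it frame} for $B$ is a pair
$(I,J)$ such that $I,B,J$ are disjoint, $IBJ$ is convex, $I$ is an order ideal of
$IBJ$, and $J$ is an order filter of $IBJ$. It is {\it connected} if $IB$ and
$BJ$ are connected. Summing over the edges from $I$ to $J$, define its
{\it defect}
$$
D_B(I,J):=\sum_{e:I\to J}\phi_e(B)-\nu(IBJ)+\nu(IB)+\nu(BJ)-\nu(B).
$$

\begin{proposition}
\label{defect-proposition}
The numbers $\phi_e(B)$ can be chosen so that every connected frame has defect
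zero.
\end{proposition}

\begin{proof}
Use downward induction on $|B|$. At the stage of $B$, we are free to alter
$\phi_e(B)$ at the edges where $B$ is itself a bridge. This does not affect the
sets treated earlier. Write $D=D_B$. The defect vanishes if $I$ or $J$ is empty,
so we may assume that $B$ has both lower and upper neighbors. Let $B^-$ be the
set of maximal lower neighbors, and $B^+$ the set of minimal upper neighbors.
Each statement below has a dual, obtained by reversing the order.

\smallskip\noindent{\it Step 1: two reductions.}
Let $(I,J)$ be a frame with $BJ$ connected. Let $J'$ be a nonempty ideal of $J$
with $BJ'$ and $IBJ'$ connected. Then
$D_B(I,J)=D_B(I,J')+D_{BJ'}(I,J\setminus J')$, and the last term vanishes by
induction. So
\begin{equation}
\label{shrink}
D(I,J)=D(I,J').
\end{equation}
Also, one may {\it prune} from $J$ an ideal having no edge to $IB$, provided $BJ$
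and $IBJ$ are connected before and after. This leaves $\nu(IBJ)-\nu(BJ)$
unchanged by \eqref{modular-law}, and so leaves the defect unchanged.

\smallskip\noindent{\it Step 2: reduction to an interval.}
Let $(I,J)$ be connected, with $I$ and $J$ nonempty. By convexity $I$ meets $B^-$
and $J$ meets $B^+$. Take any $y\in I\cap B^-$ and $z\in J\cap B^+$. By
\eqref{shrink} and its dual, we may replace $J$ by $J\cap P_{\le z}$ and $I$ by
$I\cap P_{\ge y}$. If $y\not<z$, no edge joins these two sets, and the defect is
zero by \eqref{modular-law}. If $y<z$, pruning gives
\begin{equation}
\label{interval}
D(I,J)=D(I\cap[y,z],\,J\cap[y,z]).
\end{equation}

\smallskip\noindent{\it Step 3: cuts.}
Let $\hat S$ be the convex hull of $B^-BB^+$, and let $W:=\hat S\setminus B^-BB^+$.
Each element of $W$ lies between an element of $B^-$ and an element of $B^+$, and
is incomparable to all of $B$. A {\it cut} is a frame with $IBJ=\hat S$,
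$B^-\subset I$ and $B^+\subset J$. Cuts are connected frames, and they correspond
to the ideals $I\cap W$ of $W$. By Step 2 it suffices to make all cuts have
defect zero, and we may assume $y<z$ for all $y\in B^-$, $z\in B^+$.

By \eqref{modular-law}, the defect of a cut is a modular function of the ideal
$I\cap W$. Hence there are constants with
$$
D(I,J)=\eta+\sum_{v\in I\cap W}\eta_v.
$$
Put $K':=K(B)\setminus B$. If $v\in W\setminus K'$, then $v$ is outside some
$[y,z]$, so $\eta_v=0$ by \eqref{interval}.

\smallskip\noindent{\it Step 4: if $|B^+|\ge2$, then every cut with $K'\subset I$
has defect zero.}
By Step 3 it suffices to check one such cut. Take distinct $z_1,z_2\in B^+$, and
let $I$ consist of $B^-$ and the elements of $W$ below both. The sets
$J_i:=J\cap P_{\le z_i}$ are disjoint ideals of $J$. By \eqref{shrink}, the
numbers $D(I,J_1)$, $D(I,J_2)$ and $D(I,J_1J_2)$ all equal $D(I,J)$. By
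\eqref{modular-law}, the third is the sum of the first two. So they vanish.

\smallskip\noindent{\it Step 5: if $|B^-|,|B^+|\ge2$, then $\eta=0$ and
$\sum_{v\in C}\eta_v=0$ for each component $C$ of $K'$.}
Here $K'\subset W$. Step 4 and its dual give $\eta=0$ and
$\sum_{v\in K'}\eta_v=0$. So it suffices to show that the sum over $C$ is the
same for all $C$. Choose cuts $(IC,J)$ and $(I,CJ)$. Expanding the definitions,
$$
\sum_{v\in C}\eta_v=D(IC,J)-D(I,CJ)=D(C,J)-D(I,C).
$$
By duality, we need only show that $D(C,J)$ does not depend on $C$.

Let $T$ be the filter of $\hat S$ generated by $C$. After pruning,
$J=T\setminus C$. Write $B^+=\{z_1,\ldots,z_p\}$, and for $2\le i\le p$ put
$$
C_i:=\{v\in T:v<z_1,\ldots,z_i\},\qquad O_i:=D(C_i,T\setminus C_i).
$$
The sets $C_i$ are connected and not adjacent to $B$, and $C_p=C$. For $i<p$ let
$J':=(T\cap P_{\le z_{i+1}})\setminus C_{i+1}$. By \eqref{shrink}, one has
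$O_i=D(C_i,J')$ and $O_{i+1}=D(C_{i+1},J')$. These are equal, by the modular law
for the sets $C_i$ and $C_{i+1}BJ'$. Thus $D(C,J)=O_p=O_2$.

For $j=1,2$ let $T_j:=T\cap P_{\le z_j}$ and $J_j:=T_j\setminus C_2$. As in
Step 4, the numbers $D(C_2,J_1)$, $D(C_2,J_2)$ and $D(C_2,J_1J_2)$ all equal
$O_2$. Subtract the third from the sum of the first two. Writing
$d(T'):=\nu(BT')-\nu(T')$ and using \eqref{modular-law}, we get
$$
O_2=d(T_1T_2)-d(T_1)-d(T_2)+\nu(B).
$$
The modular law also gives $d(T_j)=d(\{z_j\})$ and $d(T_1T_2)=d(T^*)$, where
$T^*$ is the union of the sets $T_1T_2$ over all components $C$. So $O_2$ does
not depend on $C$.

\smallskip\noindent{\it Step 6: correcting the values.}
By (K2), the numbers we may alter are those on the edges of $K'$. View the
alteration as a flow on $K'$. It changes the defect of a cut by the total net
outflow from $I\cap K'$. We therefore want net outflow $-\eta_v$ at each
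$v\in K'\cap W$. If $B^-=\{y\}$, we also want net outflow $-\eta$ at $y$, and
otherwise we need $\eta=0$. If $B^+=\{z\}$, the outflow at $z$ is free. A flow
with prescribed outflows exists when they sum to zero on each component.

If $|B^-|,|B^+|\ge2$, this is Step 5. If $B^-=\{y\}$ and $|B^+|\ge2$, then $K'$
is connected and the sum is zero by Step 4. If $|B^-|\ge2$ and $B^+=\{z\}$, then
$\eta=0$ by the dual of Step 4; also $K'$ is connected and the outflow at $z$
balances the rest. Finally let $B^-=\{y\}$ and $B^+=\{z\}$. Either $K'$ is
connected, and $z$ again balances the rest, or $K'$ consists of the nonadjacent
elements $y,z$, and the only cut has defect zero by \eqref{modular-law}.
\end{proof}

\subsection{Proof of Theorem~\ref{trace-theorem}}

Choose the numbers as in Proposition~\ref{defect-proposition}, and define
$\phi:L\to\RR^E$ by \eqref{coordinate-formula}. Let a connected convex set $S$ be
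partitioned into a connected ideal $I$ and a connected filter $J$, both nonempty.
Let $\beta$ be the set of edges from $I$ to $J$, and put
$d:=\nu(S)-\nu(I)-\nu(J)$.

For $h\in\beta$, let $m_h$ be its endpoint that is a midpoint. If $m_h\in J$, then
$(I,J\setminus\{m_h\})$ is a connected frame for $\{m_h\}$. The case $m_h\in I$
is dual. The vanishing of the defect reads
\begin{equation}
\label{bond-equation}
\sum_{e\in\beta\setminus\{h\}}\phi_e(\{m_h\})=d.
\end{equation}
Let $\omega\in L_S$ and $e\in\beta$, and let $B$ be a component of $P^e$.
Conservation of flow on $B\cap I$ shows that $\xi_B(\omega)$ is the sum of
$\omega_h$ over the edges $h\in\beta$ touching $B$. Hence
\begin{equation}
\label{bond-matrix}
\phi(\omega)_e=-\sum_{h\in\beta\setminus\{e\}}\phi_e(\{m_h\})\,\omega_h.
\end{equation}
This is given by a matrix on $\RR^\beta$ with zero diagonal, whose column sums
are all $-d$ by \eqref{bond-equation}. So it preserves the hyperplane
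$\RR^\beta_0$ of vectors with sum zero, and has trace $d$ on that hyperplane.

Take $S=P$. Then $\phi(\omega)$ has zero total flow across every such $\beta$.
The set of edges leaving any ideal is a disjoint union of such sets, so
$\phi(\omega)$ has zero net outflow from every ideal, and hence from every
vertex. By Lemma~\ref{coordinate-lemma}, $\phi$ is an endomorphism.

For general $S$ one has $L_S/(L_I\oplus L_J)\cong\RR^\beta_0$, so
$\tr_\phi(S)=\tr_\phi(I)+\tr_\phi(J)+d$. Every connected convex set with at least
two elements has such a partition, and both $\tr_\phi$ and $\nu$ are additive over
components. Induction gives $\tr_\phi=\nu$. \qed

\section{Irreducibility and Theorems A and B}
\label{irreducible-section}

\subsection{Detecting the classes}

For distinct extremal elements $u,v$ of a convex set $S$, put
$$
\Delta_{S,u,v}(\nu):=\nu(S)-\nu(S-u)-\nu(S-v)+\nu(S-u-v).
$$
It is nonnegative if $\nu$ is supermodular. The quotient $L_S/(L_{S-u}+L_{S-v})$
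is the direct sum of the images of the spaces $M\cap L_S$, over the classes $M$,
and the image for $M$ has dimension $\Delta_{S,u,v}(\nu_M)$.

For a crown with sides covering $F$, write $\Delta_F:=\Delta_{F,t_1,t_2}$. The set
$F-t_1-t_2$ has two components, so the quotient is a line, spanned by the crown
circuit. Thus
\begin{equation}
\label{crown-test}
\Delta_F(\nu_M)=1\text{ if $M$ is the class of this crown, and }0\text{ otherwise.}
\end{equation}

For $s<t$, let $Y_1,\ldots,Y_k$ be the $k=k(s,t)$ components of
$P\setminus(P_{\le s}\cup P_{\ge t})$ that meet $(s,t)$. Let $S_{st}$ be the
convex set $\{s,t\}\cup Y_1\cup\cdots\cup Y_k$. Call a diamond of $\GG$ at $(s,t)$
{\it free} if it meets two different $Y_i$. Let $\epsilon_{st}(S)$ be $1$ if
$[s,t]\subset S$, and $0$ otherwise.

\begin{lemma}
\label{free-lemma}
The classes containing no crown circuit are exactly the classes of the free
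diamonds, and each of them has a single member.
\end{lemma}

\begin{proof}
Let $M$ be a class containing no crown circuit.

\begin{quote}
{\bf Claim.} If $\omega$ is a nontrivial combination of the diamonds of $M$ at one
pair $(s,t)$, then $\xi_{Y_i}(\omega)\ne0$ for some $i$.
\end{quote}

Suppose not. Choose a minimal convex set $S$, with $[s,t]\subset S\subset S_{st}$,
such that $\omega$ has zero net flow through each component of $S-s-t$. As in the
proof of Lemma~\ref{coordinate-lemma}, $\omega=\omega'+\omega''$ with
$\omega'\in L_{S-s}$ and $\omega''\in L_{S-t}$. By compatibility we may take both
in $M$. The diamonds at $(s,t)$ form a tree, so $S\ne[s,t]$, and $S$ has an
extremal element $w\notin[s,t]$. By duality, say $w$ is maximal.

By minimality, $\omega$ has nonzero net flow into $t$ from some component $C$ of
$S-s-t-w$. The same is then true of $\omega'$. But $\omega'$ is a combination of
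diamonds in $S-s$. Each of these misses one of the maximal elements $t,w$, and so
has zero net flow from $C$ into $t$. This proves the claim.

Given a linear dependence among the members of $M$, choose a maximal interval
$[s,t]$ occurring in it. By (K3), the $\xi_{Y_i}$ vanish on the diamonds at the
other pairs that occur, contradicting the claim. So $M$ has a single member,
which is free by the claim.

Conversely, let $r$ be a free diamond at $(s,t)$. The $Y_i$ are then the sets
used to define guides for $K=[s,t]$, and we number them accordingly. At an edge
of $\gamma_1$, the bridges $Y_2,\ldots,Y_k$ have no outgoing arrows, so they lie
in different clusters. As $r$ is tight, it must meet $Y_1$ and one other $Y_i$.
Put $\xi:=\xi_{Y_i}$ and orient $r$ so that $\xi(r)=1$. Then
$\phi(\omega):=\xi(\omega)r$ is an endomorphism with trace function
$\epsilon_{st}$.

Apply Proposition~\ref{diagonal-proposition} to $\phi$. Each added map satisfies
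$\xi_B(r)\xi(\theta)=0$. Otherwise (K3) would give both $K(B)\subset[s,t]$ and
$[s,t]\subset K(B)$, so that $B$ is $Y_i$ or $Y_1$. In the first case $\theta$
avoids $Y_i$. In the second it lies in $\{s,t\}\cup Y_j$ for one $j$. Either way
$\xi(\theta)=0$, a contradiction. Hence $\xi(\phi'(r))=1$, and the class of $r$
has eigenvalue $1$. A class containing a crown circuit has eigenvalue
$\Delta_F(\epsilon_{st})=0$, by \eqref{crown-test}.
\end{proof}

Suppose $k(s,t)\ge1$, and write $\Delta_{st}:=\Delta_{S_{st},s,t}$. The
corresponding quotient has dimension $k(s,t)-1$ and is detected by the
$\xi_{Y_i}$. The diamonds of $\GG$ at $(s,t)$ span it, and exactly the free ones
have nonzero image. So Lemma~\ref{free-lemma} gives:
\begin{equation}
\label{diamond-test}
\begin{gathered}
\text{there are exactly $k(s,t)-1$ free diamonds at $(s,t)$, and}\\
\text{$\Delta_{st}(\nu_M)$ is $1$ for their classes and $0$ for all other classes.}
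\end{gathered}
\end{equation}
The class of each such diamond has $\nu_M=\epsilon_{st}$ and $N_M=x_s-x_t$.

\begin{proposition}
\label{indecomposable-proposition}
Let $M$ be a class containing a crown circuit. If $\nu$ is integer valued, and
both $\nu$ and $\nu_M-\nu$ are supermodular, then $\nu=0$ or $\nu=\nu_M$.
\end{proposition}

\begin{proof}
Since $g=\sum_{M'}\nu_{M'}$, the function $\nu$ is a summand. By
Theorem~\ref{trace-theorem} and Proposition~\ref{diagonal-proposition},
$\nu=\sum_{M'}\lambda_{M'}\nu_{M'}$. Each operator $\Delta$ satisfies
$0\le\Delta(\nu)\le\Delta(\nu_M)$. By \eqref{crown-test}, this gives
$\lambda_M\in\{0,1\}$, and $\lambda_{M'}=0$ for every other class containing a
crown circuit. By \eqref{diamond-test}, the coefficients of the free diamonds at
each $(s,t)$ sum to zero. Their classes all have the same function
$\epsilon_{st}$, so they contribute nothing.
\end{proof}

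\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem A]
Part (i), and the product formula in (ii), follow from
Lemmas~\ref{generator-lemma} and~\ref{splitting-lemma}. By \eqref{sigma-bound},
each class satisfies $\nu_{N_M}\ge\nu_M$. Both sides sum to $g$ over the classes,
so $\nu_{N_M}=\nu_M$.

A class of dimension one has $N_M$ linear and cannot be refined. Any other class
$M$ contains a crown circuit, by Lemma~\ref{free-lemma}. If $N_M=ff'$, then
$\nu_M=\nu_f+\nu_{f'}$, and both terms are supermodular by
Proposition~\ref{order-proposition}. By
Proposition~\ref{indecomposable-proposition} one of them is zero. Evaluating at
$P$ shows that $f$ or $f'$ is constant.

Likewise, a compatible refinement $M=M'\oplus M''$ gives
$\nu_M=\nu_{M'}+\nu_{M''}$, so $M'$ or $M''$ is zero. The final assertion follows,
since each of its two conditions is equivalent to $m\ge2$.
\end{proof}

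\begin{proof}[Proof of Theorem B]
If $N_P$ is a product of linear forms, then every class has dimension one. So
$\fa_L$ is generated by $\dim L$ binomials, and $R_P$ is a complete intersection.
The converse is \cite[Proposition 2.5]{BFLR}.

For any $P$, the linear factors come from the classes with a single member. A
crown circuit contributes $\sum x_{s_i}-\sum x_{t_i}$, which involves at least
four variables. The free diamonds are counted by \eqref{diamond-test}.
\end{proof}

\section{Application: numerators of subposets and Theorem C}

Theorem A gives a test for irreducibility that does not mention $\GG$.

\begin{corollary}
\label{one-bridge-corollary}
If the Hasse diagram of $P$ is $2$-connected and there is exactly one bridge at
each edge, then $N_P$ is irreducible.
\end{corollary}

\begin{proof}
By \eqref{bridge-sum} and \eqref{coordinate-formula}, an endomorphism multiplies
each coordinate $\omega_e$ by a constant. Since it preserves $L$, these constants
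agree along each circuit, and hence everywhere. The projection onto a class is an
endomorphism, so there is only one class.
\end{proof}

If $P$ has no chain of three elements, then $P^e=P\setminus\{a,b\}$ for
$e=(a,b)$. So either $P$ has at most two elements, or
Corollary~\ref{one-bridge-corollary} applies, or one vertex or the two ends of one
edge disconnect $P$. In the last case \cite[Corollary 8.3]{BFLR} or
\cite[Theorem 7.1]{BF} expresses $N_P$ as a product of numerators of smaller
subposets. Induction proves the first assertion of Theorem C. The following
example proves the second.

\begin{example}
Let $P$ have ten elements and the eighteen cover relations
$$
s\lessdot p,p',q,q'\lessdot t,\qquad p,p'\lessdot u,\qquad q,q'\lessdot v,\qquad
t,u,v\lessdot d,d'.
$$
Then $\deg N_P=9$. Removing $P_{\le s}\cup P_{\ge t}$ leaves the components
$\{p,p',u\}$ and $\{q,q',v\}$, so $k(s,t)=2$. No other pair has $k\ge2$.

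There are five crowns. Three {\it upper} ones consist of $d,d'$ and two of
$t,u,v$. The two {\it lower} ones are $\{p,p',t,u\}$ and $\{q,q',t,v\}$. The upper
crown circuits form a minimal dependence. Write $r_{pd}$ for the unique diamond
at $(p,d)$, and similarly for the other such pairs. With suitable orientations,
the circuits on $\{p,p',t,u\}$ and $\{t,u,d,d'\}$ are $r_{pd}-r_{p'd}$ and
$r_{pd}-r_{pd'}$, so they lie in one class. By symmetry all five crown circuits
do. Therefore
$$
N_P=(x_s-x_t)\,f,
$$
where $f$ is irreducible of degree $8$, and $\nu_f=g-\epsilon_{st}$.

Suppose that $f$ is proportional to $N_Q$, where $Q$ is a poset on a subset of $P$
all of whose relations hold in $P$. Consider the convex sets
$$
\{s,p,p',u\},\qquad\{p,p',t,u\},\qquad\{t,u,d,d'\}
$$
and their images under exchanging $p,p',u$ with $q,q',v$. Each such set $S$ is a
$4$-cycle with $\nu_f(S)=1$. Proposition~\ref{order-proposition}, applied to $Q$,
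shows that the Hasse diagram of $Q$ has a cycle within $S$. This forces $Q$ to
contain $S$ with all its relations. These six sets cover all the edges of $P$, so
$Q=P$. This is impossible, since $\deg f=8$.
\end{example}

\end{document}
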